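\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\setlist[enumerate,1]{label=(\arabic*)}

\def\A{\mathcal A}\def\B{\mathcal B}\def\C{\mathcal C}\def\E{\mathcal E}
\def\K{\mathcal K}\def\L{\mathcal L}\def\N{\mathcal N}\def\P{\mathcal P}
\def\Q{\mathcal Q}\def\V{\mathcal V}\def\W{\mathcal W}
\def\AA{\mathbb A}\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}
\def\wh{\widehat}\def\lra{\longrightarrow}
\def\Cat{\operatorname{Cat}}\def\Perf{\operatorname{Perf}}
\def\Map{\operatorname{Map}}\def\Hom{\operatorname{Hom}}
\def\fib{\operatorname{fib}}\def\cof{\operatorname{cofib}}
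\def\id{\operatorname{id}}\def\Gl{\operatorname{Gl}}\def\ev{\operatorname{ev}}
\def\NH{\mathrm{N}H}

\title{Localizing invariants of topological Fukaya categories of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute all localizing invariants of the topological Fukaya category of a stable marked surface, with coefficients in an arbitrary perverse schober. No $\AA^1$-homotopy invariance is assumed. The invariant splits into the homology of a spine and one Nil term for each puncture, determined by the monodromy around that puncture. For constant coefficients, the Nil terms are the reduced invariants of graded polynomial rings whose degrees are winding numbers. The proof identifies Waldhausen's obstruction to Mayer-Vietoris with the permutation that traces the boundary of a ribbon graph.
\end{abstract}

\maketitle
\tableofcontents

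\section*{Introduction}

The topological Fukaya category $F(S,M;k)$ of a marked surface is built by gluing. One places the derived category of a quiver of type $A$ at each vertex of a spanning graph $\Gamma$ of $S\setminus M$ and takes a colimit. This description was proposed by Kontsevich \cite{Kon} and worked out in \cite{DK18,DK15,HKK}. More general local pieces, the perverse schobers of Kapranov and Schechtman \cite{KS}, lead to Fukaya categories with coefficients \cite{Chr,CHQ}. We study how the invariants of these categories are assembled from the invariants of the pieces.

Let $k$ be a commutative ring. A functor $H$ from small $k$-linear dg categories to a stable $\infty$-category $\C$ is \emph{localizing} if it inverts Morita equivalences and turns exact sequences into cofiber sequences. Put $E=H(k)$. For a stable framed marked surface, Dyckerhoff \cite{Dyc} proved that $H(F(S,M;k))$ is the shifted relative homology $E(S,M)[-1]$, provided that $H$ is $\AA^1$-homotopy invariant. This hypothesis excludes algebraic $K$-theory, Hochschild homology and topological cyclic homology, and he observed that Hochschild homology does violate Mayer-Vietoris. He also reports that Lurie can drop the hypothesis when all marked points lie on the boundary.

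Our first theorem drops it for all stable surfaces. Let $M^\circ\subset M$ be the set of interior marked points, or \emph{punctures}. Let $w_p$ be the winding number of the framing around $p\in M^\circ$. It is counted in half turns, and normalized to be $0$ if the framing is radial at $p$ and $2$ if it extends across $p$. Let $k[t_p]$ be the free $k$-algebra on a generator of cohomological degree $w_p$, and write $H(k[t_p])\simeq E\oplus\widetilde H(k[t_p])$.

\begin{thm}\label{thm:introA}
For every localizing invariant $H$ and every stable framed marked surface $(S,M)$, there is an equivalence
\[
H(F(S,M;k))\;\simeq\;E(S,M)[-1]\;\oplus\bigoplus_{p\in M^\circ}\widetilde H(k[t_p]).
\]
\end{thm}

The universal localizing invariant is allowed, so this determines the noncommutative motive of $F(S,M;k)$. We also treat arbitrary line fields and the $\ZZ/2$-graded categories. For algebraic $K$-theory we obtain:

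\begin{cor}\label{cor:introK}
Let $k\neq0$ be regular Noetherian. Then
\[
K_n(F(S,M;k))\cong H_1(S,M;K_n(k))\oplus H_2(S,M;K_{n-1}(k))\oplus\bigoplus_{w_p<0}\widetilde K_n(k[t_p]),
\]
and $\widetilde K_{1-w_p}(k[t_p])\cong k$ whenever $w_p<0$. Thus $K$-theory satisfies Mayer-Vietoris exactly when no puncture has negative winding number.
\end{cor}

Theorem \ref{thm:introA} is the constant coefficient case of our main result. Let $\A$ be a perverse schober on $\Gamma$, viewed as a cosheaf, and let $\A(\Gamma)$ be its colimit. Applying $H$ to the stalks first gives an object $(H\A)(\Gamma)$ with an \emph{assembly map} to $H(\A(\Gamma))$. At a puncture $p$, the schober has a stalk $\N_p$ with a monodromy autoequivalence $\mu_p$. Let $\NH(\N_p,\mu_p)$ be the reduced value of $H$ on the $\mu_p$-twisted polynomial extension of $\N_p$.

\begin{thm}\label{thm:introB}
For every perverse schober $\A$ on a stable marked surface and every localizing invariant $H$, the assembly map is the inclusion of the first summand in a decomposition
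\[
H(\A(\Gamma))\;\simeq\;(H\A)(\Gamma)\;\oplus\bigoplus_{p\in M^\circ}\NH(\N_p,\mu_p).
\]
If $H$ is $\AA^1$-homotopy invariant, then the assembly map is an equivalence.
\end{thm}

Nothing is assumed about the singularities of $\A$. The theorem fails for the sphere with one marked point, so that surface must be excluded (Remark \ref{rem:sharp}). The decomposition is independent of $\Gamma$ up to homotopy. We do not prove that it is coherently equivariant for the mapping class group.

The proof has three steps. First, we contract the edges leading to univalent vertices, after which all structure functors of $\A$ along edges are fully faithful. Second, for such a cosheaf on any graph, the defect of Mayer-Vietoris is the reduced invariant of a tensor algebra on the bimodule of non-backtracking paths. This is a form of Waldhausen's theorem on generalized free products \cite{Wal1}, which Land and Tamme extended to localizing invariants of pushouts of ring spectra \cite[Theorems C and D]{LT}. The idea of comparing with the localization sequence of a tensor algebra is theirs. We give a direct proof of the version for graphs of categories that we need. Third, for a schober the bimodule only allows a path to leave a vertex by the next half-edge in the cyclic order. The closed paths are then the loops around the punctures, and the defect breaks up into local terms.

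Some other special cases were known. The Grothendieck group of $F(S,M;k)$ is computed in \cite{HKK}, and the Hochschild homology of gentle algebras in \cite{CSSS}. For a schober without singularities on the twice punctured sphere, Theorem \ref{thm:introB} is the twisted Bass-Heller-Swan decomposition, proved for localizing invariants by Kirstein and Kremer \cite{KK}.

Throughout, $\infty$-categories are understood in the sense of \cite{Lur}.

\section{Linear $\infty$-categories}

\subsection{Exact sequences}\label{sec:exact}

Let $\Cat_k$ be the $\infty$-category of small idempotent complete stable $k$-linear $\infty$-categories. It is equivalent to the Morita localization of the category of dg categories \cite{Coh}. Finite sums and products in $\Cat_k$ agree. We write $\wh\A$ for the Ind-completion of $\A$, and use the same letter for a functor and its Ind-extension. A functor between Ind-completions is \emph{continuous} if it is $k$-linear and preserves colimits. It is a \emph{restriction functor} if it also preserves limits. An \emph{exact sequence} is a cofiber sequence in $\Cat_k$ whose first map is fully faithful. We use the following standard facts (\cite[\S5.5]{Lur}, \cite{BGT}, \cite[\S4]{HSS}).

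\begin{enumerate}[label=(\alph*)]
\item Passage to right adjoints identifies morphisms $\A\to\B$ in $\Cat_k$ with restriction functors $\wh\B\to\wh\A$, and it turns colimits into limits.
\item A presentable $k$-linear $\infty$-category with a conservative, continuous, limit preserving functor to some $\wh\A$ is the Ind-completion of its compact objects.
\item Let $c:\E\to\L$ have right adjoint $\kappa$, and let $\K\subset\L$ be the thick subcategory generated by the image of $c$. Then there is an exact sequence $\K\to\L\to\Q$ with $\wh\Q=\ker\kappa$.
\end{enumerate}

From now on, $H:\Cat_k\to\C$ is a localizing invariant: $\C$ is stable, $H(0)\simeq0$, and $H$ sends exact sequences to cofiber sequences. We do not ask that $H$ preserve filtered colimits. Such a functor preserves finite sums and is additive on cofiber sequences of functors. A square is \emph{$H$-cocartesian} if $H$ sends it to a pushout. If a map of exact sequences is an $H$-equivalence on one of the two outer terms, then the square formed by the other two terms is $H$-cocartesian.

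\begin{lem}\label{lem:glue}
Let $\Phi:\wh\V\to\wh\W$ be continuous. The triples $(Y,X,\Phi Y\to X)$ form the Ind-completion of some $\Gl(\Phi)\in\Cat_k$. Forgetting the arrow is a restriction functor, and its left adjoint $\V\times\W\to\Gl(\Phi)$ is an $H$-equivalence.
\end{lem}

\begin{proof}
Limits and colimits of triples are computed componentwise, so (b) applies. The functor $(Y,X)\mapsto X$ has the fully faithful left adjoint $X\mapsto(0,X)$, and its kernel is $\wh\V$. By (c) we get an exact sequence $\W\to\Gl(\Phi)\to\V$. It receives a map from $\W\to\V\times\W\to\V$ which is the identity on the outer terms.
\end{proof}

\subsection{Nil terms}

Let $B$ be a continuous endofunctor of $\wh\E$. By (b), the pairs $(Y,\beta:BY\to Y)$ form the Ind-completion of a category $T(\E,B)\in\Cat_k$. The restriction functors $(Y,\beta)\mapsto Y$ and $Y\mapsto(Y,0)$ define morphisms
\[
\E\overset{i}{\lra}T(\E,B)\overset{\varepsilon}{\lra}\E
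\]
with $\varepsilon i\simeq\id$. The \emph{Nil term} $\NH(\E,B)$ is the fiber of $H(\varepsilon)$, so that
\[
H(T(\E,B))\simeq H(\E)\oplus\NH(\E,B).
\]
For an algebra and a bimodule, $T(\E,B)$ is the category of perfect modules over the tensor algebra. In particular, $\NH(\Perf(k),[-w])=\widetilde H(k[t])$ with $t$ of cohomological degree $w$.

\begin{lem}\label{lem:cycle}
Let $\E=\E_0\times\dots\times\E_{m-1}$.
\begin{enumerate}
\item If $B$ is given by functors $B_l:\wh\E_l\to\wh\E_{l+1}$ for $l<m-1$ and vanishes on $\wh\E_{m-1}$, then $\NH(\E,B)\simeq0$.
\item If $B$ is given by functors $B_l:\wh\E_l\to\wh\E_{l+1}$ for $l\in\ZZ/m$, put $\mu=B_{m-1}\cdots B_0$. There is a functor $T(\E_0,\mu)\to T(\E,B)$, compatible with $i$ and $\varepsilon$, which induces an equivalence $\NH(\E_0,\mu)\simeq\NH(\E,B)$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases, a module is a family $(Y_l)$ with maps $\beta_l:B_lY_l\to Y_{l+1}$. In (1), the category is obtained by gluing on the factors $\E_l$ one at a time, so Lemma \ref{lem:glue} applies.

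In (2), consider the restriction functor which sends $(Y_l,\beta_l)$ to $Y_0$ with the composite map $\mu Y_0\to Y_0$. Its left adjoint sends $(Y,\beta)$ to $(Y,B_0Y,B_1B_0Y,\dots)$, with structure maps $\id,\dots,\id,\beta$, and is fully faithful. Its kernel consists of the modules with $Y_0=0$, and is as in (1). Hence the map $T(\E_0,\mu)\to T(\E,B)$ starts an exact sequence. This sequence receives a map from $\E_0\to\E\to\prod_{l\ne0}\E_l$, which is an $H$-equivalence on third terms by (1). Compatibility with $\varepsilon$ is evident on right adjoints.
\end{proof}

Recall that $H$ is \emph{$\AA^1$-homotopy invariant} if it inverts $\A\to\A[x]$ for every $\A$, where $x$ has degree $0$.

\begin{lem}\label{lem:A1}
If $H$ is $\AA^1$-homotopy invariant, then $\NH(\E,B)\simeq0$.
\end{lem}

\begin{proof}
Put $T=T(\E,B)$. An object of $\wh{T[x]}$ is a pair $(Y,\beta)$ with an endomorphism $x$. The restriction functor $(Y,\beta,x)\mapsto(Y,x\beta)$ defines $\phi:T\to T[x]$, with $\ev_1\phi\simeq\id$ and $\ev_0\phi\simeq i\varepsilon$. Both $H(\ev_0)$ and $H(\ev_1)$ are retractions of the equivalence $H(T)\to H(T[x])$, so they are homotopic. Thus $H(i)H(\varepsilon)\simeq\id$.
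\end{proof}

\section{Topological Fukaya categories with coefficients}

\subsection{State sums}

We follow the terminology of \cite{Dyc}. A \emph{graph} $\Gamma$ has finitely many vertices and half-edges, an involution $h\mapsto\bar h$ of the half-edges, and a map $s$ from half-edges to vertices. A half-edge is \emph{external} if $\bar h=h$, and \emph{internal} otherwise. An \emph{edge} is a pair $e=\{h,\bar h\}$ of internal half-edges. A \emph{leaf} is a univalent vertex whose half-edge is internal.

A \emph{cosheaf} $\A$ on $\Gamma$ consists of categories $\A_v$ and $\A_h=\A_{\bar h}$ in $\Cat_k$, and morphisms $f_h:\A_h\to\A_{s(h)}$. We write $r_h$ for the right adjoint of $f_h$, and $\A_e=\A_h$ for $e=\{h,\bar h\}$. Put
\[
\V=\prod_v\A_v,\qquad \W=\prod_e\A_e,\qquad \E=\prod_{h\text{ internal}}\A_h .
\]
The $f_h$ define $f:\E\to\V$, and adding the components $h$ and $\bar h$ defines $\sigma:\E\to\W$. The \emph{state sum} $\A(\Gamma)$ is the colimit of the diagram formed by the $\A_v$ and $\A_e$. Equivalently, it is the pushout
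\begin{equation}\label{eq:statesum}
\begin{tikzcd}
\E\times\E\ar[r,"\oplus"]\ar[d,"f\times\sigma"']&\E\ar[d]\\
\V\times\W\ar[r]&\A(\Gamma).
\end{tikzcd}
\end{equation}
Applying $H$ before taking the pushout gives
\[
(H\A)(\Gamma)\simeq\cof\Big(\bigoplus_eH(\A_e)\to\bigoplus_vH(\A_v)\Big)
\]
and the \emph{assembly map} $\alpha:(H\A)(\Gamma)\to H(\A(\Gamma))$. We say that $H$ \emph{satisfies Mayer-Vietoris} for $\A$ if $\alpha$ is an equivalence.

\subsection{Schobers}

Let $S$ be a compact oriented surface and $M\subset S$ a finite set. The pair is \emph{stable} if $M$ meets every component of $S$ and of $\partial S$, and no component is a sphere with a single marked point. A \emph{spanning graph} $\Gamma$ is dual to a decomposition of $S$ into polygons with vertices in $M$. Its external half-edges correspond to the components of $\partial S\setminus M$. It is a ribbon graph, and we write $h+1$ for the successor of $h$ in the cyclic order at $s(h)$. We call $(h,h+1)$ a \emph{corner}. The permutation
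\[
\varphi(h)=\overline{h+1}
\]
traces the boundary of a thickening of $\Gamma$. Its cycles without external half-edges correspond to the punctures, and its other cycles to the components of $\partial S$.

For half-edges $h,h'$ at a common vertex, define $P_{h',h}:\wh\A_h\to\wh\A_{h'}$ by
\[
P_{h',h}=r_{h'}f_h\quad(h'\ne h),\qquad P_{h,h}=\cof(\id\to r_hf_h).
\]

\begin{defi}\label{def:schober}
A cosheaf on a ribbon graph is a \emph{weak schober} if the \emph{corner functors} $P_{h+1,h}$ are equivalences and all other $P_{h',h}$ vanish.
\end{defi}

In particular, $f_h$ is fully faithful unless $s(h)$ is univalent. Let $p$ be a puncture, with cycle $h_0,\dots,h_{m-1}$ of $\varphi$. The corner functor at $h_l$ maps $\A_{h_l}$ to $\A_{h_{l+1}}$. We put $\N_p=\A_{h_0}$, and define the \emph{monodromy} $\mu_p$ as the composite of these $m$ functors. Up to equivalence, $(\N_p,\mu_p)$ does not depend on the choice of $h_0$.

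\begin{exa}[Perverse schobers]\label{exa:perverse}
A perverse schober on $\Gamma$ in the sense of \cite[Definition 4.14]{Chr}, \cite{CHQ} is a sheaf of stable categories whose restriction functors $r_h$ have left adjoints $f_h$ and right adjoints $g_h$. Up to the choice of orientation, its axioms include the following. At a univalent vertex, $r_h$ is spherical, so that $\cof(r_hg_h\to\id)$ is an equivalence. At any other vertex, $g_h$ is fully faithful, $r_hg_{h+1}$ is an equivalence, and $r_hg_{h'}=0$ for $h'\neq h,h+1$. Now $r_{h'}f_h$ is left adjoint to $r_hg_{h'}$, and $P_{h,h}[-1]$ is left adjoint to $\cof(r_hg_h\to\id)$. So the $f_h$ satisfy Definition \ref{def:schober}.

Thus a $k$-linear perverse schober with stalks in $\Cat_k$ is a weak schober. One with compactly generated stalks gives a weak schober by passing to compact objects, and then $\wh{\A(\Gamma)}$ is its category of global sections by (a).
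\end{exa}

\begin{exa}[Constant coefficients]\label{exa:constant}
We recall the cosheaf attached to a line field $\eta$ on $S\setminus M$; see \cite[\S3]{HKK} and \cite{LP}. Choose a grading of every arc dual to $\Gamma$. Each corner $(h,h+1)$ then has a degree $d(h)\in\ZZ$, and the degrees at a vertex $v$ of valency $n$ add up to $n-2$. The sum $w_p$ of the degrees of the corners at a puncture $p$ is the winding number of $\eta$ around $p$. For the horizontal foliation of $z^m\,dz^2$, it equals $m+2$.

Let $\A_h=\Perf(k)$, and let $\A_v$ consist of the perfect representations of the linear quiver $A_{n-1}$. The objects $L_h=f_h(k)$ are shifts of the $n-1$ simple representations and of the longest indecomposable one. For $n\ge2$ they satisfy
\[
\Hom(L_h,L_h)\simeq k,\qquad\Hom(L_{h+1},L_h)\simeq k[-d(h)],
\]
and there are no other morphisms between them. For $n=1$ we have $\A_v=0$ and $P_{h,h}=[1]$. Any $n-1$ of the $L_h$ form a full exceptional collection. The remaining one is an iterated cone of shifts of the others, which gives the relation
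\begin{equation}\label{eq:relation}
\sum_{s(h)=v}o_h[L_h]=0,\qquad o_h=\pm1,\quad o_{h+1}=(-1)^{d(h)+1}o_h .
\end{equation}
This is a weak schober with $\N_p=\Perf(k)$ and $\mu_p=[-w_p]$. Its state sum is the topological Fukaya category $F(S,M,\eta)$. If $\eta$ is spanned by the first vector of a framing, we recover the cosheaf of \cite[\S3.2]{Dyc}, where the $L_h$ are shifts of the matrix factorizations $[i,i+1]$. In this case all $w_p$ are even.
\end{exa}

\subsection{Edge contractions}

\begin{prop}\label{prop:contract}
Let $\A$ be a weak schober on $\Gamma$. Let $e=\{a,b\}$ join distinct vertices $v_1=s(a)$ and $v_2=s(b)$, where $v_2$ is not a leaf. Let $\A'$ be the cosheaf on the contraction $\Gamma/e$ with the stalk $\P=\A_{v_1}\amalg_{\A_e}\A_{v_2}$ at the new vertex. Then $\A'$ is a weak schober with the same monodromies as $\A$, and the assembly maps of $\A$ and $\A'$ are equivalent.
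\end{prop}

\begin{proof}
An object of $\wh\P$ is a pair $(Y,Z)$ with an equivalence $r_aY\simeq r_bZ$. The right adjoints $u_1^R,u_2^R$ of the two functors $u_l:\A_{v_l}\to\P$ are the projections. As $f_b$ is fully faithful, we have
\begin{equation}\label{eq:u1}
u_1(Y)=(Y,f_br_aY).
\end{equation}
So $u_1$ is fully faithful. It has the same cofiber as $f_b$, hence the square defining $\P$ is $H$-cocartesian. The claim about assembly maps follows by transitivity of colimits. It remains to compute the functors $P'_{h',h}$ at the new vertex.

Suppose that $v_1$ is not a leaf. Then, by symmetry, $u_2$ is also fully faithful. So $P'_{h',h}=P_{h',h}$ if $h$ and $h'$ come from the same vertex. For $h$ at $v_1$ and $h'$ at $v_2$, formula \eqref{eq:u1} gives $P'_{h',h}\simeq P_{h',b}P_{a,h}$. This vanishes unless $h+1=a$ and $h'=b+1$. The case with $v_1$ and $v_2$ exchanged is the same.

Suppose that $v_1$ is a leaf, and put $Q=\cof(\id\to u_2^Ru_2)$. If $r_bZ=0$, then $u_2(Z)=(0,Z)$ and $QZ=0$. The cofiber of $f_br_bZ\to Z$ always lies in the kernel of $r_b$, so $Q\simeq Qf_br_b$. Moreover $u_2^Ru_2f_b\simeq u_2^Ru_1f_a\simeq f_br_af_a$. Under this equivalence, the unit of $u_2$ becomes $f_b$ applied to the unit of $f_a$, as one sees after applying $r_b$. Hence $Q\simeq f_bP_{a,a}r_b$. For $h,h'\neq b$ at $v_2$ we obtain a cofiber sequence
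\[
P_{h',h}\lra P'_{h',h}\lra P_{h',b}\,P_{a,a}\,P_{b,h}.
\]
The third term vanishes unless $h+1=b$ and $h'=b+1$, and in that case the first term vanishes.

In both cases, $P'_{h',h}$ vanishes unless $(h,h')$ is a corner of $\Gamma/e$. It is then the composite of the corner functors of the corners of $\Gamma$ which merge into $(h,h')$.
\end{proof}

\section{Localization and Mayer-Vietoris}

In this section, $\A$ is a cosheaf on an arbitrary graph. We assume that $\A$ is \emph{pure}: for every internal half-edge, the unit $\id\to r_hf_h$ admits a $k$-linear retraction. This holds if these $f_h$ are fully faithful.

\subsection{Two localization sequences}

Let $r$ and $\Delta$ be the right adjoints of $f$ and $\sigma$, and let $\tau$ be the involution of $\wh\E$ exchanging the factors $h$ and $\bar h$. Then $\tau\Delta=\Delta$ and $\Delta\sigma=\id\oplus\tau$. The unit $\id\to\Delta\sigma$ is the inclusion of the first summand, and $\tau$ applied to the unit is the inclusion of the second. Denote the unit and counit of $f\dashv r$ by $\theta$ and $\gamma$, and define $P$ by the cofiber sequence
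\[
\id\overset{\theta}{\lra}rf\overset{\pi}{\lra}P .
\]
The entries of $P$ are the functors $P_{h',h}$ with $h,h'$ internal. By purity, we may fix a section $j:P\to rf$ of $\pi$. Put
\[
B=\tau P,\qquad T=T(\E,B).
\]

We present $\A(\Gamma)$ and $T$ as quotients of glued categories. Let $\L=\Gl(\sigma r)$ and $\L'=\Gl(\id_{\wh\E}\oplus B)$. Their Ind-completions consist of the tuples
\[
(Y,X,\ \xi:rY\to\Delta X)\qquad\text{and}\qquad(Y,X,\ \xi:Y\to X,\ \beta:BY\to X),
\]
respectively. In both cases, taking the fiber of $\xi$ is a restriction functor to $\wh\E$. We call these functors $\kappa$ and $\kappa'$, and their left adjoints $c$ and $c'$. The kernel of $\kappa$ is $\wh{\A(\Gamma)}$, by (a) and \eqref{eq:statesum}. The kernel of $\kappa'$ is $\wh T$. So (c) gives exact sequences
\begin{equation}\label{eq:two}
\K'\lra\L'\lra T,\qquad\qquad\K\lra\L\lra\A(\Gamma),
\end{equation}
where $\K'$ and $\K$ are generated by the images of $c'$ and $c$.

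Define $\rho:\wh\L\to\wh\L'$ by $\rho(Y,X,\xi)=(rY,\Delta X,\xi,\beta)$, where $\beta$ is the composite
\begin{equation}\label{eq:beta}
\tau PrY\xrightarrow{\ \tau j\ }\tau rfrY\xrightarrow{\ \tau r\gamma\ }\tau rY\xrightarrow{\ \tau\xi\ }\tau\Delta X=\Delta X .
\end{equation}
This is a restriction functor, since limits and colimits are componentwise. It satisfies $\kappa'\rho=\kappa$, so it maps $\ker\kappa$ to $\ker\kappa'$. Passing to left adjoints, we obtain a commutative diagram
\begin{equation}\label{eq:big}
\begin{tikzcd}
\E\times\E\ar[r]\ar[d,"f\times\sigma"']&\L'\ar[r]\ar[d,"\lambda"]&T\ar[d,"\iota"]\\
\V\times\W\ar[r]&\L\ar[r]&\A(\Gamma).
\end{tikzcd}
\end{equation}

\subsection{A Mayer-Vietoris theorem}

\begin{thm}\label{thm:MV}
For every pure cosheaf $\A$ and every localizing invariant $H$, the maps $\alpha$ and $H(\iota)$ define an equivalence
\[
(H\A)(\Gamma)\oplus\NH(\E,B)\overset{\simeq}{\lra}H(\A(\Gamma)).
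\]
\end{thm}

\begin{proof}
The two left horizontal maps in \eqref{eq:big} are $H$-equivalences by Lemma \ref{lem:glue}. By Lemma \ref{lem:kernel} below, $\lambda$ induces a map between the exact sequences \eqref{eq:two} which is an equivalence on first terms. So both squares in \eqref{eq:big} are $H$-cocartesian, and hence so is the rectangle.

The top row of \eqref{eq:big} has the right adjoint $(Y,\beta)\mapsto(Y,Y)$. It therefore factors as
\[
\E\times\E\overset{\oplus}{\lra}\E\overset{i}{\lra}T .
\]
Replace $T$ by $\E$ in the rectangle. On right adjoints, the result is the pullback square which describes $\wh{\A(\Gamma)}$ as the category of triples with $\xi$ invertible. Thus it is the square \eqref{eq:statesum}. By the pasting law,
\[
\begin{tikzcd}
H(\E)\ar[r,"H(i)"]\ar[d]&H(T)\ar[d,"H(\iota)"]\\
(H\A)(\Gamma)\ar[r,"\alpha"]&H(\A(\Gamma))
\end{tikzcd}
\]
is a pushout. Its top map is the inclusion of a summand with complement $\NH(\E,B)$.
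\end{proof}

\begin{rem}
If $\Gamma$ is a single edge with two vertices, then Lemma \ref{lem:cycle}(2) rewrites $\NH(\E,B)$ as the Nil term of the composite of the two functors $P_{h,h}$. For algebras, this is the decomposition of \cite[Theorems C and D]{LT}.
\end{rem}

\subsection{Comparison of the kernels}

\begin{lem}\label{lem:kernel}
The functor $\lambda$ restricts to an equivalence $\K'\to\K$.
\end{lem}

\begin{proof}
Since $\kappa=\kappa'\rho$, we have $c\simeq\lambda c'$. So it suffices to show that $\lambda$ is fully faithful on the generators $c'y$ with $y\in\E$. The map $\Map(c'x,c'y)\to\Map(cx,cy)$ is obtained by applying $\Map(x,\kappa'(-))$ to the unit
\[
u:c'y\lra\rho\lambda c'y\simeq\rho cy .
\]
We must therefore show that $\kappa'(\cof u)=0$.

We first compute $c'$ and $c$. A map from $(y,By,0,\id)$ to $(Y,X,\xi,\beta)$ amounts to a map $g:y\to Y$ and a nullhomotopy of $\xi g$. Hence
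\[
c'y=(y,By,0,\id).
\]
Let $\xi_y$ be the composite of $\pi:rfy\to Py$ with the unit $Py\to\Delta\sigma Py$. A map from $(fy,\sigma Py,\xi_y)$ to $(Y,X,\xi)$ consists of a map $g:fy\to Y$ and a factorization of $\xi\circ rg$ through $\pi$. Such a factorization is a nullhomotopy of $\xi\circ rg\circ\theta$. These data are the same as a map $y\to\fib\xi$. Hence
\[
cy=(fy,\sigma Py,\xi_y),\qquad\rho cy=\big(rfy,\ Py\oplus\tau Py,\ (\pi,0),\ \beta\big),
\]
with $\beta$ given by \eqref{eq:beta}.

The description of $cy$ shows that the first component of $u$ is $\theta:y\to rfy$. The map $u$ commutes with the structure maps $\id$ and $\beta$, so its second component is $\beta\circ B\theta$. By naturality of $j$ and the triangle identity,
\[
r\gamma f\circ jrf\circ P\theta\;\simeq\;r\gamma f\circ rf\theta\circ j\;\simeq\;j .
\]
So the second component of $u$ is $\tau(\xi_y\circ j)$. As $\pi j\simeq\id$, this is the inclusion of the summand $\tau Py$ in $Py\oplus\tau Py$.

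It follows that both underlying objects of $\cof u$ are $Py$, the quotient maps being $\pi$ and the first projection. The structure map $\bar\xi:Py\to Py$ of $\cof u$ thus satisfies $\bar\xi\pi\simeq\pi$. Composing with $j$ gives $\bar\xi\simeq\id$, and therefore $\kappa'(\cof u)=\fib\bar\xi=0$.
\end{proof}

\section{Main result and examples}

\subsection{Schober coefficients}

By Example \ref{exa:perverse} and Lemma \ref{lem:A1}, the next statement contains Theorem \ref{thm:introB}.

\begin{thm}\label{thm:main}
Let $\A$ be a weak schober on a spanning graph $\Gamma$ of a stable marked surface $(S,M)$. There are functors $\iota_p:T(\N_p,\mu_p)\to\A(\Gamma)$, for $p\in M^\circ$, such that for every localizing invariant $H$ the maps $\alpha$ and $H(\iota_p)$ define an equivalence
\[
(H\A)(\Gamma)\;\oplus\bigoplus_{p\in M^\circ}\NH(\N_p,\mu_p)\overset{\simeq}{\lra}H(\A(\Gamma)).
\]
\end{thm}

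\begin{proof}
Two leaves cannot be adjacent, since they would form the spanning graph of a sphere with one marked point. So we may apply Proposition \ref{prop:contract} repeatedly and assume that $\Gamma$ has no leaves. Then $f_h$ is fully faithful for every internal $h$. Theorem \ref{thm:MV} applies, with $j$ the inclusion of the off-diagonal entries of $rf$.

Let $h$ be internal. If $h+1$ is internal, then $B=\tau P$ maps the factor $\wh\A_h$ of $\wh\E$ to the factor $\wh\A_{\varphi(h)}$ by the corner functor. If $h+1$ is external, then $B$ vanishes on $\wh\A_h$. Deleting the external half-edges cuts the cycles of $\varphi$ belonging to $\partial S$ into chains, and leaves those belonging to punctures intact. Accordingly, $T(\E,B)$ is a product over these chains and cycles. By Lemma \ref{lem:cycle}, a chain has zero Nil term, and the cycle of $p$ has the Nil term $\NH(\N_p,\mu_p)$. We take for $\iota_p$ the composite of $\iota$ with the functor from Lemma \ref{lem:cycle}(2).
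\end{proof}

The proof works without change over any $\mathbb E_\infty$-ring $k$.

\begin{prop}\label{prop:choices}
Up to homotopy and an equivalence of its source, the map $\NH(\N_p,\mu_p)\to H(\A(\Gamma))$ does not depend on the base half-edge $h_0$, and is unchanged by edge contractions.
\end{prop}

\begin{proof}
A contraction induces an isomorphism or a contraction after the leaves have been removed, so we may assume that there are no leaves. By Lemma \ref{lem:cycle}(2), the map is equivalent to the one defined on the Nil term of the whole cycle of $p$. This proves the first claim.

For the second, choose $h_0$ outside the contracted edge. By \eqref{eq:beta}, the right adjoint of $\iota_p$ sends a global section to its stalk at $h_0$, equipped with the composite of the counit maps $r_{h+1}f_hr_hY\to r_{h+1}Y$ over the corners at $p$. By \eqref{eq:u1}, the counit of $u_1$ at $(Y,Z)$ is the identity of $Y$ together with the counit $f_br_bZ\to Z$. The same holds symmetrically for $u_2$. So the counit map of a corner of $\Gamma/e$ is the composite of those of the corners which merge into it, and $\iota_p$ is unchanged.
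\end{proof}

\begin{rem}\label{rem:sharp}
Theorem \ref{thm:main} fails for the sphere with one marked point, whenever $H(k)\ne0$. Let $\Gamma$ be a single edge with two leaves, with constant coefficients. Then $\A(\Gamma)$ is the pushout of $0\leftarrow\Perf(k)\to0$, which is zero, whereas $(H\A)(\Gamma)\simeq H(k)[1]$.
\end{rem}

Kirstein and Kremer \cite[Theorem B and Corollary C]{KK}, using the d\'evissage theorem of \cite{BL}, prove that $\mathrm NK(\N,\mu)\simeq0$ if $\N$ has a bounded $t$-structure with Noetherian heart and $\mu$ is left $t$-exact. Hence:

\begin{cor}\label{cor:regular}
Nonconnective $K$-theory satisfies Mayer-Vietoris for $\A$ if every $\N_p$ has a bounded $t$-structure with Noetherian heart for which $\mu_p$ is left $t$-exact.
\end{cor}

\subsection{Constant coefficients}

Let $\eta$ be a line field on $S\setminus M$. Denote by $H_l^\eta$ the Borel-Moore homology of $S\setminus M$ with coefficients in the orientation local system of $\eta$. For a finitely generated abelian group $G$, define $G\otimes E$ additively by $\ZZ\otimes E=E$ and $\ZZ/n\otimes E=\cof(n:E\to E)$.

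\begin{thm}\label{thm:constant}
For every stable $(S,M)$, every line field $\eta$ and every localizing invariant $H$, we have
\[
H(F(S,M,\eta))\;\simeq\;(H_1^\eta\otimes E)\oplus(H_2^\eta\otimes E)[1]\;\oplus\bigoplus_{p\in M^\circ}\widetilde H(k[t_p]).
\]
The first two summands form the source of the assembly map.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} and Example \ref{exa:constant}, it remains to compute $(H\A)(\Gamma)$. At a vertex of valency $n$, any $n-1$ of the $L_h$ identify $H(\A_v)$ with $E^{n-1}$. By additivity, the map $E\to E^{n-1}$ induced by the remaining object is given by \eqref{eq:relation}. So $(H\A)(\Gamma)$ is the cofiber of $E$ tensored with the integer matrix
\[
\partial:\bigoplus_e\ZZ\lra\bigoplus_v\Big(\bigoplus_{s(h)=v}\ZZ\,[L_h]\Big)\Big/\Big(\sum_h o_h[L_h]\Big),\qquad e\mapsto[L_h]-[L_{\bar h}].
\]
Bringing $\partial$ into Smith normal form gives
\[
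(H\A)(\Gamma)\simeq(\operatorname{coker}\partial\otimes E)\oplus(\ker\partial\otimes E)[1].
\]
Impose the relations of the edges before those of the vertices. This shows that the complex $\partial$ is quasi-isomorphic to the map from the free group on the polygons dual to $\Gamma$ to the free group on the arcs, given by $v\mapsto\sum_{s(h)=v}o_h[L_h]$. An orientation of $\eta$ on a polygon orients its graded sides, and the signs $o_h$ compare these orientations with the boundary orientation (cf.\ \cite[\S5]{HKK}). We have thus obtained the cellular complex computing $H_2^\eta$ and $H_1^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introA}]
A framing orients $\eta$, so $H_l^\eta=H_l(S,M)$. The space $S/M$ is stably a wedge of spheres of dimensions $1$ and $2$. So the first two summands in Theorem \ref{thm:constant} form $E(S,M)[-1]$.
\end{proof}

For framings, the identification of $(H\A)(\Gamma)$ is due to Dyckerhoff \cite[\S5]{Dyc}; this part of his argument does not use $\AA^1$-homotopy invariance.

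\begin{proof}[Proof of Corollary \ref{cor:introK}]
For $w\ge0$, the functor $[-w]$ is left $t$-exact on $\Perf(k)$. So $\widetilde K(k[t])\simeq0$ by the result quoted before Corollary \ref{cor:regular}. For $w<0$, the augmentation $k[t]\to k$ is a map of connective rings. Its fiber has its first homotopy group, namely $k$, in degree $-w\ge1$. By Waldhausen's computation of the first relative $K$-group \cite[Proposition 1.2]{Wal2}, the group $\widetilde K_{1-w}(k[t])$ is the zeroth Hochschild homology of $k$ with coefficients in this bimodule, which is $k$.
\end{proof}

\begin{cor}
A localizing invariant satisfies Mayer-Vietoris for all stable framed surfaces if and only if it inverts $k\to k[t]$ for $t$ of every even degree.
\end{cor}

\begin{proof}
The condition is sufficient by Theorem \ref{thm:constant}. It is necessary because, for every even $w$, the twice punctured sphere has a framing with winding numbers $w$ and $-w$.
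\end{proof}

\begin{cor}
Let $\bar H$ be a localizing invariant of $\ZZ/2$-graded dg categories, let $\bar E=\bar H(k)$, and let $\bar F(S,M;k)$ be the $\ZZ/2$-graded topological Fukaya category of a stable marked surface. Then, with $t$ of even degree,
\[
\bar H(\bar F(S,M;k))\simeq\bar E(S,M)[-1]\oplus\cof\big(\bar E\to\bar H(k[t])\big)^{\oplus|M^\circ|}.
\]
\end{cor}

\begin{proof}
Choose a framing of $S\setminus M$. Then $\bar F(S,M;k)$ is the periodization of $F(S,M;k)$ by \cite[\S3.2]{Dyc}. Periodization is base change to $k[u^{\pm1}]$ with $u$ of degree $2$, so it preserves exact sequences. Apply Theorem \ref{thm:introA} to its composite with $\bar H$.
\end{proof}

\subsection{Examples}

\begin{exa}
Let $S$ be closed and connected of genus $g$, with $n$ punctures. The first two summands in Theorem \ref{thm:constant} are $E^{2g+n-1}\oplus E[1]$ if $\eta$ is orientable, and $E^{2g+n-2}\oplus(\ZZ/2\otimes E)$ if it is not. For $g=0$, $n=2$ and the radial framing, we have $F\simeq\Perf(k[t^{\pm1}])$, and we recover the Bass-Heller-Swan formula
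\[
H(k[t^{\pm1}])\simeq E\oplus E[1]\oplus\widetilde H(k[t])^{\oplus2}.
\]
\end{exa}

\begin{exa}
For $t$ of degree $w$, the reduced Hochschild homology over $k$ is
\[
\widetilde{HH}(k[t])\simeq\bigoplus_{m\ge1}\cof\big(1-(-1)^{(m-1)w}:k\to k\big)[-mw].
\]
If $k\ne0$, then the summand $m=1$ is nonzero. So Hochschild homology satisfies Mayer-Vietoris exactly when there are no punctures.

The once punctured torus with its standard framing has $w=2$. Over a field, its Fukaya category is the bounded derived category of a nodal cubic (cf.\ \cite[\S6]{Dyc}). We find $HH_1\cong k$, $HH_0\cong k^2$, and $HH_n\cong k$ for all $n<0$. In contrast, $K$-theory has no correction term, and $K_n\cong K_n(k)^2\oplus K_{n-1}(k)$.
\end{exa}

\begin{exa}
Let $k$ be a field of characteristic $0$ and let $w<0$. By Goodwillie's theorem \cite{Goo}, $\widetilde K_n(k[t])\otimes\QQ$ is the relative cyclic homology $HC_{n-1}$ of $k[t]\to k$ over $\QQ$. The weight $m$ part of $HH(\QQ[t])$ is induced from the representation $(\QQ t)^{\otimes m}$ of the cyclic group of order $m$, whose generator acts by $(-1)^{(m-1)w}$. Therefore (cf.\ \cite{LT}), a puncture of winding number $w$ contributes
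\[
\bigoplus_{m\ge1,\ (m-1)w\text{ even}}\Omega^{\,n-1+mw}_{k/\QQ}
\]
to the group $K_n(F(S,M,\eta))\otimes\QQ$.

If instead $k$ is a perfect field of positive characteristic and $w=-2$, then \cite[Theorems 1.2 and 1.3]{BM} compute $\widetilde K_*(k[t])$. The puncture contributes the big Witt vectors $\mathbb W_m(k)$ of length $m$ to $K_{2m+1}$, and nothing in even degrees.
\end{exa}

\begin{thebibliography}{CSSS}

\bibitem[BM]{BM} H.~\"O. Bay\i nd\i r and T. Moulinos, \emph{Algebraic $K$-theory of $\mathrm{THH}(\mathbb F_p)$}, arXiv:2009.05827.

\bibitem[BGT]{BGT} A. Blumberg, D. Gepner and G. Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. 17 (2013).

\bibitem[BL]{BL} R. Burklund and I. Levy, \emph{On the $K$-theory of regular coconnective algebras}, Selecta Math. 29 (2023).

\bibitem[CSSS]{CSSS} C. Chaparro, S. Schroll, A. Solotar and M. Su\'arez-\'Alvarez, \emph{The Hochschild cohomology and the Tamarkin-Tsygan calculus of gentle algebras}, arXiv:2311.08003.

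\bibitem[Chr]{Chr} M. Christ, \emph{Ginzburg algebras of triangulated surfaces and perverse schobers}, Forum Math. Sigma 10 (2022).

\bibitem[CHQ]{CHQ} M. Christ, F. Haiden and Y. Qiu, \emph{Perverse schobers, stability conditions and quadratic differentials I}, arXiv:2303.18249.

\bibitem[Coh]{Coh} L. Cohn, \emph{Differential graded categories are $k$-linear stable $\infty$-categories}, arXiv:1308.2587.

\bibitem[Dyc]{Dyc} T. Dyckerhoff, \emph{$\AA^1$-homotopy invariants of topological Fukaya categories of surfaces}, Compos. Math. 153 (2017); arXiv:1505.06941.

\bibitem[DK15]{DK15} T. Dyckerhoff and M. Kapranov, \emph{Crossed simplicial groups and structured surfaces}, Contemp. Math. 643 (2015).

\bibitem[DK18]{DK18} T. Dyckerhoff and M. Kapranov, \emph{Triangulated surfaces in triangulated categories}, J. Eur. Math. Soc. 20 (2018).

\bibitem[Goo]{Goo} T. Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).

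\bibitem[HKK]{HKK} F. Haiden, L. Katzarkov and M. Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES 126 (2017).

\bibitem[HSS]{HSS} M. Hoyois, S. Scherotzke and N. Sibilla, \emph{Higher traces, noncommutative motives, and the categorified Chern character}, Adv. Math. 309 (2017).

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, \emph{Perverse schobers}, arXiv:1411.2772.

\bibitem[KK]{KK} D. Kirstein and C. Kremer, \emph{A twisted Bass-Heller-Swan decomposition for localising invariants}, arXiv:2410.22877.

\bibitem[Kon]{Kon} M. Kontsevich, \emph{Symplectic geometry of homological algebra}, preprint (2009).

\bibitem[LT]{LT} M. Land and G. Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[LP]{LP} Y. Lekili and A. Polishchuk, \emph{Derived equivalences of gentle algebras via Fukaya categories}, Math. Ann. 376 (2020).

\bibitem[Lur]{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

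\bibitem[Wal1]{Wal1} F. Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. 108 (1978).

\bibitem[Wal2]{Wal2} F. Waldhausen, \emph{Algebraic $K$-theory of topological spaces I}, Proc. Sympos. Pure Math. 32 (1978).

\end{thebibliography}

\end{document}
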